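# Uniform Lyndon interpolation for constructive modal logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Giessen and Shillito proved uniform interpolation for the constructive modal logics CK and WK. We strengthen their theorem and show where it stops. Both logics have uniform Lyndon interpolation, with interpolants that do not increase modal depth. This remains true with seriality or reflexivity axioms, and it holds over an intermediate base logic exactly when that base has Craig interpolation. The proof uses Horn clauses to reduce each modal layer to the propositional base. It also yields uniform Lyndon interpolation for the intuitionistic Gödel–Löb logic iGL. In contrast, adding to CK or WK either of the two axioms that lead from WK to Fischer Servi's IK destroys even Craig interpolation.

**Keywords:** Uniform Interpolation · Lyndon Interpolation · Intuitionistic Modal Logic · Provability Logic

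## 1 Introduction

The classical modal logic K has several counterparts over intuitionistic propositional logic IL. Constructive K, written CK [5], extends IL with necessitation and the first two axioms below.

$$
\begin{array}{llll}
\mathsf K_\Box & \Box(p\to q)\to(\Box p\to\Box q) \qquad& \mathsf K_\Diamond & \Box(p\to q)\to(\Diamond p\to\Diamond q)\\
\mathsf N & \neg\Diamond\bot & \mathsf C & \Diamond(p\lor q)\to\Diamond p\lor\Diamond q\\
\mathsf I & (\Diamond p\to\Box q)\to\Box(p\to q) & \mathsf D & \Box p\to\Diamond p\\
\mathsf T & (\Box p\to p)\land(p\to\Diamond p)
\end{array}
$$

Adding $\mathsf N$ gives Wijesekera's logic WK [24]. Adding $\mathsf N$, $\mathsf C$ and $\mathsf I$ gives Fischer Servi's logic IK [8]. The eight logics obtained from CK by subsets of these three axioms are studied in [12].

We study interpolation in this family. A *Craig interpolant* of a provable implication $\varphi\to\psi$ lies between $\varphi$ and $\psi$ and uses only their shared variables. A *Lyndon interpolant* also respects the polarities of these variables. A *uniform interpolant* depends on only one of the two formulas and on the permitted variables. *Uniform Lyndon interpolation*, introduced by Kurahashi [15], combines the last two requirements.

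Pitts [18] obtained uniform interpolants for IL from a terminating sequent calculus. His method was extended to the $\Box$-only logics iK and iKD [14], to strong Löb logic [7] and, with polarities, to the monotone logic iM [1]. Van der Giessen and Shillito [11] extended it to CK and WK, and this is our starting point. Since then, Sato [20] has proved non-uniform Lyndon interpolation for CK and WK. Almeida, Bezhanishvili and Lemal [2] have refuted Craig interpolation for IK and for several extensions, including IS4.

For the $\Box$-only Gödel–Löb logic iGL, Craig interpolation is known [10], but we know of no earlier proof of uniform interpolation. Classical GL has uniform interpolation [22], also in Lyndon form [15]. Sierra Miranda and Studer [23] ask whether their method for the Lyndon form reaches intuitionistic provability logics.

**Our contributions.** Let $J$ be an intermediate logic, and write $\mathsf{CK}_J$ and $\mathsf{iGL}_J$ for CK and iGL over the base $J$.

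1. If $J$ has Craig interpolation, then $\mathsf{CK}_J$ has uniform Lyndon interpolation without increase of modal depth. So do its extensions by any of $\mathsf N,\mathsf D,\mathsf T$ and by arbitrary variable-free axioms (Theorems 1 and 2). The case $J=\mathsf{IL}$ strengthens both [11] and [20].
2. Under the same hypothesis, $\mathsf{iGL}_J$ has uniform Lyndon interpolation (Theorem 3).
3. The hypothesis on $J$ is necessary. Moreover, Craig interpolation fails throughout two intervals of logics, which begin at $\mathsf{CK}\oplus\mathsf C$ and $\mathsf{CK}\oplus\mathsf I$ and extend beyond IS4 (Theorems 4 and 5). Hence CK and WK are the only ones among the eight logics above that have interpolation.

We use propositional uniform interpolation as a black box, so no terminating modal calculus is needed. Several ingredients have precedents. The mutual recursion of pre- and post-interpolants is Pitts', and our link variables play the part of the modal rows in the table of [11]. Interpolating one modal layer at a time is familiar from coalgebraic logic [21]. Horn clauses over modal subformulas were used in proof complexity by Hrubeš [13]. Fixed points were used to build uniform interpolants for classical provability logics in [6, 23].

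## 2 Preliminaries

Formulas are built from a countably infinite set $\mathsf{Prop}$ of variables with $\bot,\land,\lor,\to,\Box,\Diamond$. The symbols $\neg$ and $\top$ are the usual abbreviations, $\bigwedge\emptyset=\top$ and $\bigvee\emptyset=\bot$. The symbol $\heartsuit$ ranges over $\Box$ and $\Diamond$. We write $\mathrm{md}(\varphi)$ for the modal depth of $\varphi$.

An occurrence is *positive* if it lies in the antecedents of an even number of implications, and *negative* otherwise. The sets $\mathrm{Vars}^+(\varphi)$ and $\mathrm{Vars}^-(\varphi)$ collect the variables with a positive and with a negative occurrence in $\varphi$.

**Definition 1.** A *vocabulary* is a pair $V=(V^+,V^-)$ of sets of variables. Its *dual* is $\overline V=(V^-,V^+)$. A *$V$-formula* is a formula $\varphi$ with $\mathrm{Vars}^+(\varphi)\subseteq V^+$ and $\mathrm{Vars}^-(\varphi)\subseteq V^-$. Vocabularies are intersected componentwise.

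Thus $\alpha\to\beta$ is a $V$-formula exactly when $\alpha$ is a $\overline V$-formula and $\beta$ is a $V$-formula.

An *intermediate logic* is a consistent propositional extension of IL closed under substitution and modus ponens. A *modal logic* contains IL, $\mathsf K_\Box$ and $\mathsf K_\Diamond$, and is closed under substitution, modus ponens and necessitation. We write $L\oplus X$ for the least modal logic containing $L$ and $X$, and put $\mathsf{CK}_J=\mathsf{CK}\oplus J$.

The logic $\mathsf{iGL}_J$ is defined in the same way in the language without $\Diamond$, from $J$, $\mathsf K_\Box$ and Löb's axiom $\Box(\Box p\to p)\to\Box p$. In each of these logics, the theorems are generated from instances of the axioms by modus ponens and necessitation. For finite $\Gamma$, we write $\Gamma\vdash_L\varphi$ if $\bigwedge\Gamma\to\varphi\in L$.

Call the triples $(\Box,\Box,\Box)$, $(\Box,\Diamond,\Diamond)$ and $(\Diamond,\Box,\Diamond)$ *admissible*. For an admissible triple $(\heartsuit_1,\heartsuit_2,\heartsuit_3)$, the axioms $\mathsf K_\Box$ and $\mathsf K_\Diamond$ give

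$$\Box(\alpha\to(\beta\to\gamma)),\ \heartsuit_1\alpha,\ \heartsuit_2\beta\ \vdash_L\ \heartsuit_3\gamma. \tag{1}$$

We use three standard facts about $\mathsf{iGL}_J$.

- *Transitivity:* $\vdash\Box\alpha\to\Box\Box\alpha$. This follows from Löb's axiom for $\alpha\land\Box\alpha$.
- *Löb's rule:* if $\Box\alpha\vdash\alpha$, then $\vdash\alpha$.
- *Replacement:* $\alpha\leftrightarrow\beta,\ \Box(\alpha\leftrightarrow\beta)\vdash\gamma(\alpha)\leftrightarrow\gamma(\beta)$. This follows from transitivity by induction on $\gamma$.

## 3 Horn clauses for modal subformulas

In this section $J$ is any intermediate logic and $L$ is $\mathsf{CK}_J$ or $\mathsf{iGL}_J$. We show that $L$ proves a formula exactly when $J$ proves its propositional part from finitely many Horn clauses. Propositional formulas may now contain *auxiliary variables*, taken from a countably infinite supply disjoint from $\mathsf{Prop}$.

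**Definition 2.** The *skeleton* $\widehat\varphi$ of $\varphi$ is obtained by replacing each outermost occurrence of a formula $\heartsuit\alpha$ by a fresh auxiliary variable, called a *slot*. Different occurrences receive different slots. The formula replaced by a slot $z$ is its *label*, written $\heartsuit_z\alpha_z$.

The substitution $\tau$ replaces slots by their labels, so $\tau(\widehat\varphi)=\varphi$. We write $\mathrm{Pos}(\varphi)$ and $\mathrm{Neg}(\varphi)$ for the sets of positive and of negative slots of $\widehat\varphi$.

If $\varphi$ is a $V$-formula, then $\alpha_z$ is a $V$-formula for $z\in\mathrm{Pos}(\varphi)$ and a $\overline V$-formula for $z\in\mathrm{Neg}(\varphi)$.

**Definition 3.** A *guard* is a finite set $S$ of slots containing at most one $z$ with $\heartsuit_z=\Diamond$. Put $\heartsuit_S=\Diamond$ if there is such a slot, and $\heartsuit_S=\Box$ otherwise. The *body* of $S$ is

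$$S^\circ=\bigwedge\{\alpha_z : z\in S\}\ \text{ for }\mathsf{CK}_J,\qquad S^\circ=\bigwedge\{\alpha_z,\Box\alpha_z : z\in S\}\ \text{ for }\mathsf{iGL}_J.$$

Conjunctions of sets are taken in a fixed order and without repetition. We write $S\rhd\heartsuit\alpha$ if $S$ is a guard, $\heartsuit_S=\heartsuit$ and $\vdash_L S^\circ\to\alpha$.

By (1), and by transitivity in the case of $\mathsf{iGL}_J$, every guard satisfies

$$\vdash_L\tau\big(\textstyle\bigwedge S\big)\to\heartsuit_S S^\circ. \tag{2}$$

In particular, $S\rhd\heartsuit\alpha$ implies $\vdash_L\tau(\bigwedge S)\to\heartsuit\alpha$. For a formula $\chi$, define

$$H(\chi)=\big\{\textstyle\bigwedge S\to z \;:\; S\subseteq\mathrm{Neg}(\chi),\ z\in\mathrm{Pos}(\chi),\ S\rhd\tau(z)\big\}.$$

**Lemma 1.** $\vdash_L\chi$ *if and only if* $H(\chi)\vdash_J\widehat\chi$.

*Proof.* For the direction from right to left, apply $\tau$ and use (2).

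For the converse, define a translation $\sigma$ of modal formulas into propositional ones. It fixes variables and $\bot$, commutes with $\land,\lor,\to$, and satisfies

$$\sigma(\heartsuit\alpha)=\bigvee\big\{\textstyle\bigwedge S : S\subseteq\mathrm{Neg}(\chi),\ S\rhd\heartsuit\alpha\big\}.$$

We show by induction on derivations that $\sigma$ maps theorems of $L$ to theorems of $J$. Instances of theorems of $J$ and modus ponens are immediate. The other cases are as follows.

*Case necessitation.* If $\vdash_L\alpha$, then $\emptyset\rhd\Box\alpha$. So $\top$ is a disjunct of $\sigma(\Box\alpha)$.

*Case* $\mathsf K_\Box$, $\mathsf K_\Diamond$. If $S\rhd\Box(\alpha\to\beta)$ and $Q\rhd\heartsuit\alpha$, then $S\cup Q\rhd\heartsuit\beta$. By distributivity, $\sigma(\Box(\alpha\to\beta)),\sigma(\heartsuit\alpha)\vdash_J\sigma(\heartsuit\beta)$.

*Case Löb's axiom.* Suppose $S\rhd\Box(\Box\alpha\to\alpha)$. Transitivity gives $S^\circ\vdash_L\Box S^\circ$. So $\Box(S^\circ\to\alpha)$ and $S^\circ$ together yield $\Box\alpha$, and hence $\alpha$. Löb's rule gives $\vdash_L S^\circ\to\alpha$, that is, $S\rhd\Box\alpha$. Thus every disjunct of $\sigma(\Box(\Box\alpha\to\alpha))$ is a disjunct of $\sigma(\Box\alpha)$.

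Now let $\vdash_L\chi$, so that $\vdash_J\sigma(\chi)$. The formula $\sigma(\chi)$ arises from $\widehat\chi$ by replacing each slot $z$ by $\sigma(\tau(z))$. For negative $z$ we have $\vdash_J z\to\sigma(\tau(z))$, because $\{z\}\rhd\tau(z)$. For positive $z$ we have $H(\chi)\vdash_J\sigma(\tau(z))\to z$. By monotonicity, $H(\chi)\vdash_J\sigma(\chi)\to\widehat\chi$. ∎

## 4 Uniform Lyndon interpolation

**Definition 4.** A logic $L$ has the *uniform Lyndon interpolation property* (ULIP) if for every formula $\varphi$ and vocabulary $V$ there are formulas $\exists_V\varphi$ and $\forall_V\varphi$ with the following properties.

1. *Polarity:* for both of them, the positive variables lie in $\mathrm{Vars}^+(\varphi)\cap V^+$ and the negative ones in $\mathrm{Vars}^-(\varphi)\cap V^-$.
2. *Implication:* $\vdash_L\varphi\to\exists_V\varphi$ and $\vdash_L\forall_V\varphi\to\varphi$.
3. *Uniformity:* for every $V$-formula $\psi$, if $\vdash_L\varphi\to\psi$ then $\vdash_L\exists_V\varphi\to\psi$, and if $\vdash_L\psi\to\varphi$ then $\vdash_L\psi\to\forall_V\varphi$.

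We call $\exists_V\varphi$ the *post-interpolant* and $\forall_V\varphi$ the *pre-interpolant*.

The case $V^+=V^-=\mathsf{Prop}\setminus\{p\}$ is uniform interpolation as defined in [11]. Taking $V=(\mathrm{Vars}^+(\psi),\mathrm{Vars}^-(\psi))$ gives a Lyndon interpolant for a provable $\varphi\to\psi$. So ULIP implies the Craig interpolation property (CIP).

We cite three results about intermediate logics.

- Exactly seven of them have CIP: IL, Jankov's KC, the Gödel–Dummett logic LC, the logics $\mathsf{LP}_2$, LV, LS, and classical logic [17].
- These seven have ordinary uniform pre- and post-interpolants [18, 9].
- These seven have Lyndon interpolation, and they have post-interpolants in the sense of Definition 4 [16].

Since [16] treats only post-interpolants, we supply the other half.

**Proposition 1.** *An intermediate logic $J$ with CIP has ULIP.*

*Proof.* Fix $\varphi$ and $V$. Let $\varphi'$ arise from $\varphi$ by replacing each variable $p$ by a fresh $p'$. Let $\eta$ be the conjunction of the formulas $p\to p'$ for $p\in V^+$ and $p'\to p$ for $p\in V^-$, where $p$ ranges over the variables of $\varphi$.

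Let $\theta_0$ be an ordinary uniform pre-interpolant of $\eta\to\varphi'$ that eliminates the primed variables. Let $\theta_1$ be a Lyndon interpolant of $\theta_0\to(\eta\to\varphi')$. It has no primed variables, so it is a $V$-formula by the shape of $\eta$. Erasing primes gives $\vdash_J\theta_1\to\varphi$. Let $\forall_V\varphi$ be a Lyndon interpolant of this implication. It satisfies polarity and implication.

For uniformity, let $\psi$ be a $V$-formula with $\vdash_J\psi\to\varphi$. By Lyndon interpolation we may assume that all its variables occur in $\varphi$. Monotonicity gives $\psi,\eta\vdash_J\psi'$, and substitution gives $\psi'\vdash_J\varphi'$. Hence $\psi$ implies $\theta_0$, and therefore $\theta_1$ and $\forall_V\varphi$. ∎

### 4.1 Interpolating one modal layer

For the rest of Section 4, assume that $J$ has CIP. In this subsection $L$ is $\mathsf{CK}_J$ or $\mathsf{iGL}_J$, and a vocabulary $V$ over $\mathsf{Prop}$ is fixed.

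A *task* is a pair $t=\langle\exists,\varphi\rangle$ or $t=\langle\forall,\varphi\rangle$. The first asks for $\exists_V\varphi$ and the second for $\forall_{\overline V}\varphi$. Put

$$(\mathrm{In}_t,\mathrm{Out}_t)=\begin{cases}(\mathrm{Pos}(\varphi),\mathrm{Neg}(\varphi))&\text{if }t=\langle\exists,\varphi\rangle,\\ (\mathrm{Neg}(\varphi),\mathrm{Pos}(\varphi))&\text{if }t=\langle\forall,\varphi\rangle.\end{cases}$$

**Definition 5.** A task $t$ has the following fresh auxiliary *link variables*:

- a variable $u_S$ for each non-empty guard $S\subseteq\mathrm{In}_t$;
- a variable $v_{S,z}$ for each guard $S\subseteq\mathrm{In}_t$ and $z\in\mathrm{Out}_t$ such that $(\heartsuit_S,\heartsuit,\heartsuit_z)$ is admissible for some $\heartsuit$. This $\heartsuit$ is unique and is written $\heartsuit_{S,z}$.

Each link variable has a clause, a *subtask* and a modality.

| Variable | Clause | Subtask | Modality |
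|---|---|---|---|
| $u_S$ | $\bigwedge S\to u_S$ | $\langle\exists,S^\circ\rangle$ | $\heartsuit_S$ |
| $v_{S,z}$ | $\bigwedge S\land v_{S,z}\to z$ | $\langle\forall,S^\circ\to\alpha_z\rangle$ | $\heartsuit_{S,z}$ |

Let $\kappa_t$ be the conjunction of these clauses. Let $V_t$ extend $V$ by allowing, in both polarities, every auxiliary variable except the slots of $\widehat\varphi$. The *template* of $t$ is the following interpolant, taken in $J$:

$$\theta_t=\exists_{V_t}(\widehat\varphi\land\kappa_t)\ \text{ if }t=\langle\exists,\varphi\rangle,\qquad \theta_t=\forall_{\overline{V_t}}(\kappa_t\to\widehat\varphi)\ \text{ if }t=\langle\forall,\varphi\rangle.$$

A template contains no slots. We obtain a modal formula from it by filling in the link variables.

**Definition 6.** Let $F$ assign a modal formula to each task in a set closed under subtasks. Let $\rho$ be the substitution that acts as $\tau$ on slots and sends a link variable with subtask $t'$ and modality $\heartsuit$ to $\heartsuit F(t')$. We call $F$ a *solution* if $\vdash_L F(t)\leftrightarrow\rho(\theta_t)$ for every $t$ in its domain.

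We first keep track of polarities. Fix a finite vocabulary $U$ and put $W=U\cap V$. A task $\langle\exists,\varphi\rangle$ is *regular* if $\varphi$ is a $U$-formula, and $\langle\forall,\varphi\rangle$ is *regular* if $\varphi$ is a $\overline U$-formula. Let $W^*$ extend $W$ by allowing the variables $u_S$ positively and the variables $v_{S,z}$ negatively.

**Lemma 2.** *Let $t$ be regular. Then its subtasks are regular. Its template is a $W^*$-formula if $t$ is an $\exists$-task, and a $\overline{W^*}$-formula if $t$ is a $\forall$-task.*

*Proof.* For both kinds of task, $\alpha_z$ is a $U$-formula for $z\in\mathrm{In}_t$ and a $\overline U$-formula for $z\in\mathrm{Out}_t$. Hence $S^\circ$ is a $U$-formula and $S^\circ\to\alpha_z$ is a $\overline U$-formula. In $\kappa_t$, each $u_S$ occurs only positively, each $v_{S,z}$ occurs only negatively, and no variable from $\mathsf{Prop}$ occurs. The claim about templates now follows from the polarity condition in $J$. ∎

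Next we express implication and uniformity by formulas. A *test* for $\langle\exists,\varphi\rangle$ is a $V$-formula $\omega$ with $\vdash_L\varphi\to\omega$. A *test* for $\langle\forall,\varphi\rangle$ is a $\overline V$-formula $\omega$ with $\vdash_L\omega\to\varphi$. Define:

| $t$ | $\mathrm{Imp}(t)$ | $\mathrm{Uni}(t,\omega)$ |
|---|---|---|
| $\langle\exists,\varphi\rangle$ | $\varphi\to F(t)$ | $F(t)\to\omega$ |
| $\langle\forall,\varphi\rangle$ | $F(t)\to\varphi$ | $\omega\to F(t)$ |

To prove ULIP, it suffices to find for all $V$, $U$ and every regular task $t$ a formula $F(t)$ such that:

- **(i)** $F(t)$ is a $W$-formula if $t$ is an $\exists$-task, and a $\overline W$-formula if $t$ is a $\forall$-task;
- **(ii)** $\vdash_L\mathrm{Imp}(t)$;
- **(iii)** $\vdash_L\mathrm{Uni}(t,\omega)$ for every test $\omega$ for $t$.

Indeed, for $U=(\mathrm{Vars}^+(\varphi),\mathrm{Vars}^-(\varphi))$ the task $\langle\exists,\varphi\rangle$ yields $\exists_V\varphi$. After replacing $U$ and $V$ by their duals, the task $\langle\forall,\varphi\rangle$ yields $\forall_V\varphi$.

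Let $\mathrm{Cl}(\psi)$ consist of $\psi$, all conjunctions $\gamma$ of sets of subformulas of $\psi$, and all implications from such a $\gamma$ to a subformula of $\psi$. This set is finite. The slots of its members are labelled by subformulas of $\psi$. Hence, if a guard $S$ and a slot $z$ come from a member of $\mathrm{Cl}(\psi)$, then $S^\circ$ and $S^\circ\to\alpha_z$ lie in $\mathrm{Cl}(\psi)$.

The next lemma is the core of the proof. It derives implication and uniformity for a task from their boxed versions for its subtasks.

**Lemma 3.** *Let $F$ be a solution and let $t$ be in its domain.*

*(a)* $\{\Box\,\mathrm{Imp}(t') : t'\text{ a subtask of }t\}\vdash_L\mathrm{Imp}(t)$.

*(b) For every $\psi$ and every test $\omega\in\mathrm{Cl}(\psi)$ for $t$,*

$$\{\Box\,\mathrm{Uni}(t',\omega') : t'\text{ a subtask of }t,\ \omega'\in\mathrm{Cl}(\psi)\text{ a test for }t'\}\vdash_L\mathrm{Uni}(t,\omega).$$

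*Proof.* Let $\varphi$ be the formula of $t$.

(a) By the implication property in $J$, the formula $\kappa_t$ implies $\widehat\varphi\to\theta_t$ for an $\exists$-task, and $\theta_t\to\widehat\varphi$ for a $\forall$-task. Applying $\rho$ gives $\rho(\kappa_t)\vdash_L\mathrm{Imp}(t)$. It remains to derive the image of each clause from the assumptions.

For $u_S$ with subtask $t'$, the image is $\tau(\bigwedge S)\to\heartsuit_SF(t')$. It follows from (2) and $\Box(S^\circ\to F(t'))$.

For $v_{S,z}$ with subtask $t'$, the image is $\tau(\bigwedge S)\land\heartsuit_{S,z}F(t')\to\heartsuit_z\alpha_z$. It follows from (1), (2) and $\Box(F(t')\to(S^\circ\to\alpha_z))$.

(b) Let $\chi$ be $\varphi\to\omega$ for an $\exists$-task and $\omega\to\varphi$ for a $\forall$-task, so that $\vdash_L\chi$. Form $\widehat\chi$ from $\widehat\varphi$ and a skeleton $\widehat\omega$ with fresh slots. Then

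$$\mathrm{Neg}(\chi)=\mathrm{In}_t\cup\mathrm{In}',\qquad \mathrm{Pos}(\chi)=\mathrm{Out}_t\cup\mathrm{Out}',$$

where $\mathrm{In}'$ and $\mathrm{Out}'$ consist of slots of $\widehat\omega$. For both kinds of task, $\alpha_z$ is a $\overline V$-formula for $z\in\mathrm{In}'$ and a $V$-formula for $z\in\mathrm{Out}'$.

Write a clause $c\in H(\chi)$ as $\bigwedge S\land\bigwedge Q\to z$, with $S\subseteq\mathrm{In}_t$ and $Q\subseteq\mathrm{In}'$. Since $S\cup Q\rhd\tau(z)$, the triple $(\heartsuit_S,\heartsuit_Q,\heartsuit_z)$ is admissible and

$$\vdash_L S^\circ\land Q^\circ\to\alpha_z. \tag{3}$$

We find a clause $c'$, built from link variables and slots of $\widehat\omega$, such that $\kappa_t,c'\vdash_J c$ and $\rho(c')$ follows in $L$ from the assumptions of (b).

*Case $z\in\mathrm{Out}_t$.* The variable $v_{S,z}$ exists and $\heartsuit_{S,z}=\heartsuit_Q$. Take $c'=\bigwedge Q\to v_{S,z}$. With the clause of $v_{S,z}$ it yields $c$. By (3), the $\overline V$-formula $Q^\circ\in\mathrm{Cl}(\psi)$ is a test for $t'=\langle\forall,S^\circ\to\alpha_z\rangle$. So $\Box(Q^\circ\to F(t'))$ is an assumption, and with (2) it gives $\rho(c')$.

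*Case $z\in\mathrm{Out}'$ and $S\neq\emptyset$.* Take $c'=u_S\land\bigwedge Q\to z$. With the clause of $u_S$ it yields $c$. By (3), the $V$-formula $Q^\circ\to\alpha_z\in\mathrm{Cl}(\psi)$ is a test for $t'=\langle\exists,S^\circ\rangle$. So $\Box(F(t')\to(Q^\circ\to\alpha_z))$ is an assumption, and with (1) and (2) it gives $\rho(c')$.

*Case $z\in\mathrm{Out}'$ and $S=\emptyset$.* Take $c'=c$. Its image is a theorem of $L$ by (2).

Let $\lambda$ be the conjunction of the clauses $c'$. Lemma 1 gives $\kappa_t,\lambda\vdash_J\widehat\chi$. For the two kinds of task, this says respectively

$$\vdash_J\widehat\varphi\land\kappa_t\to(\lambda\to\widehat\omega),\qquad \vdash_J\lambda\land\widehat\omega\to(\kappa_t\to\widehat\varphi).$$

The formula $\lambda$ contains neither slots of $\widehat\varphi$ nor variables from $\mathsf{Prop}$. So $\lambda\to\widehat\omega$ is a $V_t$-formula in the first case, and $\lambda\land\widehat\omega$ is a $\overline{V_t}$-formula in the second. Uniformity in $J$ gives respectively

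$$\lambda\vdash_J\theta_t\to\widehat\omega,\qquad \lambda\vdash_J\widehat\omega\to\theta_t.$$

Applying $\rho$ gives $\rho(\lambda)\vdash_L\mathrm{Uni}(t,\omega)$, and $\rho(\lambda)$ follows from the assumptions. ∎

### 4.2 Uniform Lyndon interpolation for CK

We say that a logic has *depth-bounded ULIP* if it has ULIP and both interpolants of $\varphi$ can be chosen with modal depth at most $\mathrm{md}(\varphi)$.

**Theorem 1.** *If $J$ has CIP, then $\mathsf{CK}_J$ has depth-bounded ULIP.*

*Proof.* In $\mathsf{CK}_J$, the formula of a subtask has smaller modal depth than the formula of the task. A task of depth $0$ has no link variables. So we can define $F(t)=\rho(\theta_t)$ by recursion on depth, and $F$ is a solution.

We argue by induction on depth. Templates contain no modalities, so the depth of $F(t)$ is at most that of the formula of $t$. Condition (i) for regular tasks follows from Lemma 2. By the induction hypothesis and necessitation, all assumptions in Lemma 3 are theorems. Thus part (a) gives (ii), and part (b) with $\psi=\omega$ gives (iii). ∎

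The recursion never tests provability in $\mathsf{CK}_J$. The modal interpolants are therefore computable whenever the propositional ones are.

### 4.3 Uniform Lyndon interpolation for WK and further extensions

The other logics need no new construction. The two arguments below have classical counterparts in [15].

**Theorem 2.** *Let $J$ have CIP, and let $X$ be any set of axioms each of which is $\mathsf D$, $\mathsf T$ or variable-free. Then $\mathsf{CK}_J\oplus X$ has depth-bounded ULIP.*

*Proof.* *Adding $\mathsf T$.* Let $\star$ fix variables, commute with the propositional connectives, and satisfy

$$(\Box\alpha)^\star=\alpha^\star\land\Box\alpha^\star,\qquad(\Diamond\alpha)^\star=\alpha^\star\lor\Diamond\alpha^\star.$$

This translation preserves $\mathrm{Vars}^+$, $\mathrm{Vars}^-$ and modal depth, and $\mathsf{CK}_J\oplus\mathsf T$ proves $\alpha\leftrightarrow\alpha^\star$. The translations of the instances of $\mathsf K_\Box$, $\mathsf K_\Diamond$ and $\mathsf T$ are theorems of CK. So, by induction on derivations, $\star$ maps theorems of $\mathsf{CK}_J\oplus\mathsf T$ to theorems of $\mathsf{CK}_J$.

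It follows that the $\mathsf{CK}_J$-interpolants of $\varphi^\star$ are interpolants of $\varphi$ in $\mathsf{CK}_J\oplus\mathsf T$. For uniformity, translate the given implication by $\star$, use uniformity in $\mathsf{CK}_J$ for the $V$-formula $\psi^\star$, and replace $\psi^\star$ by $\psi$.

*Adding variable-free axioms.* Over CK, the axiom $\mathsf D$ is equivalent to the variable-free axiom $\Diamond\top$. So it remains to pass from a logic $L$ with depth-bounded ULIP to $L'=L\oplus Y$, where $Y$ is a set of variable-free formulas.

For every $\chi\in L'$ there is a variable-free $\gamma\in L'$ with $\gamma\vdash_L\chi$. This follows by induction on derivations, passing from $\gamma$ to $\Box\gamma$ at necessitation.

Let $\psi$ be a $V$-formula. If $\vdash_{L'}\varphi\to\psi$, then $\vdash_L\varphi\to(\gamma\to\psi)$ for such a $\gamma$. Hence $\vdash_L\exists_V\varphi\to(\gamma\to\psi)$, and so $\vdash_{L'}\exists_V\varphi\to\psi$. For pre-interpolants, use $\gamma\land\psi$ in the same way. Thus the interpolants of $L$ also serve for $L'$. ∎

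**Corollary 1.** *CK and WK have depth-bounded ULIP, and the same interpolants serve for both logics.*

### 4.4 Uniform Lyndon interpolation for iGL

In $\mathsf{iGL}_J$ a subtask need not have smaller depth. We therefore replace recursion by fixed points, and induction by Löb's rule. The next lemma is a case of the de Jongh–Sambin fixed point theorem [19], with polarities recorded.

**Lemma 4.** *Let $Z$ be a vocabulary, and let $x_1,\dots,x_n$ be distinct variables, each in exactly one of $Z^+$ and $Z^-$. Say that a formula has the sort of $x_i$ if it is a $Z$-formula when $x_i\in Z^+$, and a $\overline Z$-formula when $x_i\in Z^-$. Suppose that each $f_i(x_1,\dots,x_n)$ has the sort of $x_i$. Then there are formulas $d_i$ of the sort of $x_i$, containing none of $x_1,\dots,x_n$, such that*

$$\vdash_{\mathsf{iGL}_J}d_i\leftrightarrow\Box f_i(d_1,\dots,d_n)\qquad(1\le i\le n).$$

*Proof.* First let $f(x)$ be any formula and put $d=\Box f(\top)$. By transitivity and replacement,

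$$d\vdash f(d)\leftrightarrow f(\top).$$

Necessitation and $d\vdash\Box d$ give $d\vdash\Box f(d)$. The displayed line also gives $f(d)\vdash\Box f(\top)\to f(\top)$, so $\Box f(d)\vdash d$ by Löb's axiom. Hence $\vdash d\leftrightarrow\Box f(d)$.

Now use induction on $n$, the case $n=0$ being empty. Substituting for $x_i$ a formula of its sort preserves $Z$-formulas and $\overline Z$-formulas. So $d=\Box f_n(x_1,\dots,x_{n-1},\top)$ has the sort of $x_n$, and it solves the last equation.

Substitute $d$ for $x_n$ in $f_1,\dots,f_{n-1}$. The induction hypothesis gives solutions $d_1,\dots,d_{n-1}$ of the resulting system, and the construction introduces no new variables. Put $d_n=d(d_1,\dots,d_{n-1})$. ∎

**Theorem 3.** *If $J$ has CIP, then $\mathsf{iGL}_J$ has ULIP.*

*Proof.* Fix $V$, $U$ and a regular task $t_0$ with formula $\varphi$. Let $\mathcal T$ be the set of regular tasks whose formula lies in $\mathrm{Cl}(\varphi)$. It is finite and contains $t_0$. By Lemma 2 and the closure property of $\mathrm{Cl}(\varphi)$, it is closed under subtasks.

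*A solution.* Choose distinct variables $x_t\in\mathsf{Prop}$, for $t\in\mathcal T$, outside $U^+\cup U^-$. Let $Z$ extend $W$ by allowing $x_t$ positively for $\exists$-tasks and negatively for $\forall$-tasks. Let $f_t$ arise from $\theta_t$ by replacing each link variable by $x_{t'}$, where $t'$ is its subtask.

By Lemma 2, $f_t$ has the sort of $x_t$. Lemma 4 gives formulas $d_t$ with $\vdash d_t\leftrightarrow\Box f_t(\vec d\,)$. Put $F(t)=f_t(\vec d\,)$. Then $\vdash d_t\leftrightarrow\Box F(t)$ for all $t\in\mathcal T$, so $F$ is a solution. It satisfies (i), because $F(t)$ has the sort of $x_t$ and contains none of the new variables.

*Implication.* Let $\Sigma$ be the conjunction of the formulas $\mathrm{Imp}(t)$ for $t\in\mathcal T$. Lemma 3(a) gives $\Box\Sigma\vdash\Sigma$. By Löb's rule $\vdash\Sigma$, which proves (ii).

*Uniformity.* Let $\psi$ be a test for $t_0$. Let $\Upsilon$ be the conjunction of the finitely many formulas $\mathrm{Uni}(t,\omega)$ with $t\in\mathcal T$ and $\omega\in\mathrm{Cl}(\psi)$ a test for $t$. Lemma 3(b) gives $\Box\Upsilon\vdash\Upsilon$, so $\vdash\Upsilon$ by Löb's rule. Since $\mathrm{Uni}(t_0,\psi)$ is a conjunct of $\Upsilon$, this proves (iii). ∎

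**Corollary 2.** *The logic iGL has ULIP, and in particular uniform interpolation.*

## 5 Where interpolation fails

We now show that neither $\mathsf C$ nor $\mathsf I$ can be added in Theorem 2. One pair of finite models handles both axioms.

Let $G$ be the Heyting chain $0<1<2<3$. Here $x\to y$ equals $3$ if $x\le y$, and equals $y$ otherwise. Take four points $o,a,b,c$. Every point sees itself, $o$ sees every point, and no other pairs are related.

A *model* gives each variable a value in $G$ at each point. The propositional connectives are evaluated pointwise. The values of $\Box\alpha$ and $\Diamond\alpha$ at a point are the minimum and the maximum of the values of $\alpha$ at the points it sees. Let $\Lambda$ be the set of formulas that have value $3$ at all points of all models.

Direct calculation with minima and maxima shows that $\Lambda$ is a modal logic containing $\mathsf N,\mathsf C,\mathsf I,\mathsf D,\mathsf T$ and every intermediate logic valid in $G$. It also contains $\Box p\to\Box\Box p$, $\Diamond\Diamond p\to\Diamond p$ and $\Box(p\lor q)\to\Diamond p\lor\Box q$.

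Consider the following two models. Entries list the values at $o,a,b,c$, and variables not shown have value $0$.

| | $p$ | $q$ | $r$ | $s$ | $s_1$ | $s_2$ |
|---|---|---|---|---|---|---|
| $M_1$ | 3,1,2,3 | 3,2,3,3 | 2,3,3,3 | 0,0,0,0 | 0,0,3,0 | 2,2,2,2 |
| $M_2$ | 3,1,3,3 | 3,2,3,3 | 2,3,3,3 | 0,2,0,0 | 0,0,0,0 | 0,0,0,0 |

**Lemma 5.** *Every formula in the variables $p,q,r$ has the same value at $o$ in $M_1$ and in $M_2$.*

*Proof.* Write $\theta_i(w)$ for the value of such a formula $\theta$ at $w$ in $M_i$. At $a,b,c$ both modalities act as the identity.

The map $h$ given by $0\mapsto0$, $1\mapsto2$, $2\mapsto3$, $3\mapsto3$ is a Heyting endomorphism of $G$ with $x\le h(x)$. In $M_1$ it sends the values of $p,q,r$ at $a$ to those at $b$, and those at $b$ to those at $c$. Hence $\theta_1(a)\le\theta_1(b)\le\theta_1(c)$.

We also have $\theta_2(a)=\theta_1(a)$ and $\theta_2(b)=\theta_2(c)=\theta_1(c)$. So in both models the minimum of $\theta$ over $a,b,c$ is $\theta_1(a)$, and the maximum is $\theta_1(c)$. The lemma follows by induction on the formula. ∎

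**Theorem 4.** *No modal logic $L\subseteq\Lambda$ that contains $\mathsf C$ or $\mathsf I$ has CIP.*

*Proof.* *Case $\mathsf C\in L$.* Put

$$\varphi=\Diamond(s_1\land q)\land(\Diamond(s_1\land p)\to r),\qquad \psi=\Box(q\to s\lor p)\to\Diamond s\lor r.$$

From $\Diamond(s_1\land q)$ and $\Box(q\to s\lor p)$ we obtain $\Diamond(s\lor(s_1\land p))$ by (1). Axiom $\mathsf C$ gives $\Diamond s\lor\Diamond(s_1\land p)$, and the second conjunct of $\varphi$ gives $\Diamond s\lor r$. Thus $\vdash_L\varphi\to\psi$.

At $o$, the formula $\varphi$ has value $3\land(2\to2)=3$ in $M_1$, and $\psi$ has value $3\to(2\lor2)=2$ in $M_2$. An interpolant would contain only $p,q,r$. Since $L\subseteq\Lambda$, its value at $o$ would be $3$ in $M_1$ and at most $2$ in $M_2$. This contradicts Lemma 5.

*Case $\mathsf I\in L$.* Put

$$\varphi=\Box(q\to s\lor p)\land(\Diamond s\to r),\qquad \psi=(r\to\Box s_2)\to\Box(q\to s_2\lor p).$$

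From $\Diamond s\to r$ and $r\to\Box s_2$, axiom $\mathsf I$ gives $\Box(s\to s_2)$. With the first conjunct of $\varphi$ this gives $\Box(q\to s_2\lor p)$. Thus $\vdash_L\varphi\to\psi$.

At $o$, the formula $\varphi$ has value $3\land(2\to2)=3$ in $M_2$. In $M_1$, the formula $q\to s_2\lor p$ has values $3,3,2,3$, so $\psi$ has value $(2\to2)\to2=2$ at $o$. The shared variables are again $p,q,r$, and Lemma 5 excludes an interpolant. ∎

Theorem 4 recovers the results of [2] for IK, IT, IK4 and IS4. It also covers logics below or incomparable with IK, including $\mathsf{WK}\oplus\mathsf C$, $\mathsf{WK}\oplus\mathsf I$, FIK [3] and LIK [4].

We can now combine the positive and negative results.

**Theorem 5.** *Let $J$ be an intermediate logic, let $X\subseteq\{\mathsf N,\mathsf D,\mathsf T,\mathsf C,\mathsf I\}$, and put $L=\mathsf{CK}_J\oplus X$.*

1. *If $J$ lacks CIP, then so do $L$ and $\mathsf{iGL}_J$.*
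2. *If $J$ has CIP, then $\mathsf{iGL}_J$ has ULIP. If moreover $\mathsf C,\mathsf I\notin X$, then $L$ has depth-bounded ULIP.*
3. *If $J$ is IL, KC or LC, and $X$ contains $\mathsf C$ or $\mathsf I$, then $L$ lacks CIP.*

*Proof.* For item 1, note that deleting all modal operators maps theorems of $L$ to theorems of $J$. It fixes propositional formulas and adds no variables. So it turns an $L$-interpolant of an implication in $J$ into a $J$-interpolant. For $\mathsf{iGL}_J$, replace outermost boxed subformulas by $\top$ instead.

Item 2 follows from Theorems 2 and 3. Item 3 follows from Theorem 4, since IL, KC and LC are valid in $G$. ∎

**Corollary 3.** *For $X\subseteq\{\mathsf N,\mathsf D,\mathsf T,\mathsf C,\mathsf I\}$, the following are equivalent: $\mathsf{CK}\oplus X$ has ULIP; $\mathsf{CK}\oplus X$ has CIP; $X\subseteq\{\mathsf N,\mathsf D,\mathsf T\}$.*

## 6 Conclusion

The uniform interpolation theorem for CK and WK holds in Lyndon form, without increase of modal depth, and over all seven interpolating intermediate logics. The same reduction to the propositional base gives uniform Lyndon interpolation for iGL. Among the eight logics generated over CK by $\mathsf N$, $\mathsf C$ and $\mathsf I$, the two treated in [11] are the only ones with Craig interpolation.

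Theorem 5 leaves some cases undecided: those in which $\mathsf C$ or $\mathsf I$ is added over $\mathsf{LP}_2$, LV, LS or classical logic. These four bases are not valid in $G$, so our models do not apply to them. The questions in [11] about the size of interpolants and about bisimulation quantifiers are also not settled here. Finally, unlike the results of [11], ours have not been checked in a proof assistant.
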